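\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GL}{\mathrm{GL}_2^+(\Q)}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\RAE}{\R_{\mathrm{an},\exp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Dependent differences of singular moduli]{A short proof of finiteness for multiplicatively dependent differences of singular moduli}
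\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n \in \Z_{>0}$. Aslanyan, Eterovi\'c, and Fowler showed that the tuples $(x_1, \ldots, x_n, y)$ of distinct singular moduli satisfying a relation $\prod_{i=1}^n (x_i-y)^{a_i}=1$ with non-zero integer exponents lie, with finitely many exceptions, on finitely many explicit curves. We give a short proof. The relations in question are generated, up to finite index, by relations whose exponents are smaller than any power of the largest discriminant. This allows the multiplicative group to be removed from the counting argument. The curves are found by an elementary computation with principal ideals.
\end{abstract}

\maketitle

\section{Introduction}

Write $\h$ for the upper half plane and $j \colon \h \to \C$ for the modular invariant. The values of $j$ at quadratic points of $\h$ are called singular moduli. Our subject is the equation
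\begin{equation}\label{eq:dep}
\prod_{i=1}^n (x_i-y)^{a_i}=1, \qquad a_1, \ldots, a_n \in \Z\setminus\{0\},
\end{equation}
in which both the singular moduli $x_1, \ldots, x_n, y$ and the exponents are unknown. Some solutions come in one-parameter families, for which we use the terminology of \cite{BLM, AEF}.

\begin{definition}
A \emph{$j$-map} is a function on $\h$ which is either a constant singular modulus or of the form $z \mapsto j(gz)$ with $g \in \GL$. A \emph{multiplicative special curve} in $\C^{n+1}$ is the image of a map $(f_1, \ldots, f_n, f) \colon \h \to \C^{n+1}$ whose coordinates are pairwise distinct $j$-maps, not all constant, and satisfy an identity of meromorphic functions
\begin{equation}\label{eq:fun}
\prod_{i=1}^n (f_i-f)^{a_i}=1, \qquad a_1, \ldots, a_n \in \Z\setminus\{0\}.
\end{equation}
\end{definition}

Such images are algebraic curves \cite[Proposition~2.3]{BLM}. The next two theorems are the main results of Aslanyan, Eterovi\'c, and Fowler \cite{AEF}. The purpose of this paper is to give simpler proofs of both.

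\begin{thm}\label{thm:MSC}
For each $n \in \Z_{>0}$, the multiplicative special curves in $\C^{n+1}$ form a finite, effectively computable list. The list is empty when $n \leq 5$.
\end{thm}

\begin{thm}\label{thm:main}
For each $n \in \Z_{>0}$, all but finitely many of the tuples $(x_1, \ldots, x_n, y)$ of pairwise distinct singular moduli which satisfy a relation \eqref{eq:dep} lie on a multiplicative special curve.
\end{thm}

\begin{cor}\label{cor:fixed}
The set of tuples in Theorem~\ref{thm:main} is finite if $n \leq 5$. For every $n$, only finitely many of them have a prescribed last coordinate $y$.
\end{cor}

\subsection{Curves from modular polynomials}\label{subsec:curves}

For $N \in \Z_{>0}$, let $C(N)$ be the set of integer matrices
\[ \begin{pmatrix} a & b\\ 0 & d \end{pmatrix} \quad \mbox{with} \quad ad=N, \quad 0 \leq b<d, \quad \gcd(a,b,d)=1, \]
and put $J(N)=\{j \circ g : g \in C(N)\}$. The modular polynomial $\Phi_N \in \Z[X,Y]$ satisfies $\Phi_N(X,j)=\prod_{u \in J(N)}(X-u)$; see \cite[\S11]{Cox}. For $N \geq 2$, set $F_N(X)=\Phi_N(X,X)$, so that
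\begin{equation}\label{eq:FN}
\prod_{u \in J(N)} (j-u)=F_N(j).
\end{equation}
For instance \cite[\S13]{Cox},
\begin{equation}\label{eq:F23}
\begin{split}
F_2(X)&=-(X-1728)(X+3375)^2(X-8000),\\
F_3(X)&=-X(X-8000)^2(X+32768)^2(X-54000).
\end{split}
\end{equation}
Squaring \eqref{eq:FN} with $N=2$ gives an identity \eqref{eq:fun} with $n=6$. As in \cite{AEF}, every multiplicative special curve will turn out to come from a product of powers of the identities \eqref{eq:FN}.

\subsection{Earlier work and the present method}

The second assertion of Corollary~\ref{cor:fixed} is due to Pila and Tsimerman \cite{PT} for $y=0$, to Fowler \cite{Fowler} for $y \notin (0,1728)$, and to \cite{AEF} in general. For $y=0$ and $n \leq 3$ there are effective results; see \cite{BGT}. All of \cite{PT, Fowler, AEF} use the strategy of Pila and Zannier \cite{PZ}, and so do we. Our proof of Theorem~\ref{thm:main} is likewise ineffective. It differs from the proof in \cite{AEF} in two ways.

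The first concerns the exponents. In \cite{AEF}, a theorem of Yu \cite{LM} bounds them by a power of the largest discriminant $D$. The integer $(2\pi\ii)^{-1}\sum a_i \Log(x_i-y)$ may then vary widely over a Galois orbit, and it is treated as an extra coordinate. The argument takes place in a product of modular curves and a torus, with the semirational counting theorem of \cite{HP16} and Ax--Lindemann for $j$ and $\exp$ together. We use the fact that the singular moduli generate an abelian extension of a field of bounded degree. An elementary argument then shows that this integer takes only $O(D^\epsilon)$ values on the orbit, so it can be fixed by the pigeonhole principle. What remains is Pila's argument for the Andr\'e--Oort conjecture \cite{Pila}. It needs only the original Pila--Wilkie theorem, for integer points, and Ax--Lindemann for $j$ alone.

The second concerns the curves. Their classification in \cite{AEF} depends on the finiteness theorem for fixed $y$. It therefore depends on a separate counting argument \cite{Fowler}, which uses an Ax--Schanuel theorem. Here the classification follows from Lemma~\ref{lem:ideal}, a statement about principal ideals in quadratic orders, and finiteness for fixed $y$ becomes a corollary.

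Several of the ideas below are borrowed. The Frobenius argument in Lemma~\ref{lem:height} is that of Amoroso and Dvornicich \cite{AD}, and Amoroso and Zannier \cite{AZ} prove a stronger, uniform height bound. Deducing small relations from a lower bound for heights is a standard device; compare \cite{LM}. Proposition~\ref{prop:nonconst} adapts Fowler's choice of a highest zero \cite[\S2]{Fowler}. The passage to a convenient conjugate of $y$, the use of $\SL$-invariance and of the discriminant $-4N$, and the final enumeration of the curves all have counterparts in \cite[\S\S2--4]{AEF}. No result of \cite{AEF, Fowler, PT} is assumed.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects standard facts and proves Lemma~\ref{lem:ideal}. Theorem~\ref{thm:MSC} is proved in Section~\ref{sec:MSC}, and the exponents are bounded in Section~\ref{sec:small}. Section~\ref{sec:tools} states the two results we need from o-minimality, and Section~\ref{sec:pf} deduces Theorem~\ref{thm:main}.

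\section{Preliminaries}\label{sec:prelim}

\subsection{Singular moduli}

Let $\mathfrak{F}=\{z \in \h : |\re z| \leq 1/2,\ |z| \geq 1\}$, and let $h$ denote the absolute logarithmic height. The discriminant of a singular modulus $j(\tau)$ is that of the minimal polynomial of $\tau$ over $\Z$. There are finitely many singular moduli of each discriminant. If $x$ has discriminant $\Delta$, then the following hold.

\begin{enumerate}
\item[(S1)] The conjugates of $x$ over $\Q$ are the singular moduli of discriminant $\Delta$. Each has the form $j(\tau)$ with
\[ \tau=\frac{-B+\ii|\Delta|^{1/2}}{2A} \in \mathfrak{F}, \qquad A,B \in \Z, \qquad |B| \leq A \leq |\Delta|^{1/2}. \]
For one of them, $\tau$ is an algebraic integer \cite[\S\S2, 7, 13]{Cox}.
\item[(S2)] The field $\Q(\sqrt{\Delta},x)$ is Galois over $\Q$ and unramified at the primes not dividing $\Delta$. Its Galois group over $\Q(\sqrt{\Delta})$ is abelian, and complex conjugation acts on this group by inversion \cite[\S9A and Theorem~11.1]{Cox}.
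\item[(S3)] $[\Q(x):\Q] \gg |\Delta|^{1/4}$, by Siegel's theorem \cite{Siegel} and the class number formula for orders \cite[Theorem~7.24]{Cox}.
\item[(S4)] $h(x) \ll_\epsilon |\Delta|^\epsilon$ for every $\epsilon>0$ \cite[Lemma~4.3]{HP12}.
\end{enumerate}

\subsection{Values of $j$-maps at quadratic integers}

The set $C(N)$ represents the cosets $\SL g$ of primitive integer matrices of determinant $N$, and right multiplication by $\SL$ permutes these cosets transitively \cite[Chapter~5, \S1]{Lang}. Thus every non-constant $j$-map is $j((az+b)/d)$ for a matrix in some $C(N)$. This matrix is unique, as it can be read off from the leading term $\exp(-2\pi\ii(az+b)/d)$. Hence the sets $J(N)$ partition the non-constant $j$-maps, $J(1)=\{j\}$, and $\SL$ acts transitively on each $J(N)$ by composition.

If $N \geq 2$, $g \in C(N)$, and $j(gz)=j(z)$, then $z$ is fixed by a non-scalar integer matrix and so is quadratic. The roots of $F_N$ are therefore singular moduli.

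\begin{lem}\label{lem:ideal}
Let $\omega \in \h$ be a quadratic algebraic integer. Let $N \geq 2$, and suppose that $g=\left(\begin{smallmatrix} a & b\\ 0 & d\end{smallmatrix}\right) \in C(N)$ satisfies $j(g\omega)=j(\omega)$. Then:
\begin{enumerate}
\item $a/d<1$;
\item if $\omega=\sqrt{-M}$ for an integer $M \geq N$, then $g=\left(\begin{smallmatrix} 1 & 0\\ 0 & M\end{smallmatrix}\right)$.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice $I=\Z(a\omega+b)+\Z d$ has index $N$ in the ring $\mathcal{O}=\Z\omega+\Z$, and by hypothesis is homothetic to $\mathcal{O}$. So $I=\mu\mathcal{O}$, where $\mu \in \mathcal{O}$ and $|\mu|^2=N$. No rational integer generates this ideal, because it would divide $a,b,d$ and have square $N>1$.

In particular $d\mathcal{O} \subsetneq I$, and comparing indices gives $d^2>ad$. This is (1). For (2), write $\mu=k+l\omega$ with $k,l \in \Z$ and $l \neq 0$. Then $k^2+Ml^2=N \leq M$, so $\mu=\pm\omega$ and $I=\Z\omega+\Z M$. Hence $(a,b,d)=(1,0,M)$.
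\end{proof}

\section{Classifying the multiplicative special curves}\label{sec:MSC}

Given integers $b=(b_N)_{N \geq 2}$, almost all zero, put
\[ R_b=\prod_{N \geq 2} F_N^{b_N} \in \Q(X). \]
Call $b$ \emph{admissible} if $R_b$ is $\pm 1$ times a quotient of monic polynomials. Let $S_b$ be the set of $j$-maps consisting of the zeros and poles of $R_b$ in $\C$, viewed as constant functions, and the members of those $J(N)$ for which $b_N \neq 0$. Theorem~\ref{thm:MSC} will follow from this form of \cite[Theorem~4.1]{AEF}.

\begin{thm}\label{thm:shape}
Let $n \in \Z_{>0}$. The multiplicative special curves in $\C^{n+1}$ are exactly the images of the maps $(f_1, \ldots, f_n, j)$, where $f_1, \ldots, f_n$ is an enumeration of $S_b$ for some admissible $b$ with $\#S_b=n$.
\end{thm}

\subsection{The last coordinate}

\begin{prop}\label{prop:nonconst}
If $f_1, \ldots, f_n, f$ are pairwise distinct $j$-maps, not all constant, which satisfy \eqref{eq:fun}, then $f$ is non-constant.
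\end{prop}

\begin{proof}
Suppose that $f$ is a constant $y$. Renumber so that the non-constant maps are $f_1, \ldots, f_m$, where $m \geq 1$. Then
\begin{equation}\label{eq:const}
\prod_{i=1}^m (f_i-y)^{a_i} \in \alg^\times.
\end{equation}
Write $f_i(z)=j(r_iz+s_i)$ with $r_i \in \Q_{>0}$ and $s_i \in \Q$, and let $r_1$ be the least of the $r_i$. After substituting $(z-s_1)/r_1$ for $z$, we have $f_1=j$ and $r_i \geq 1$ for all $i$.

The $f_i$ are Laurent series over $\alg$ in $\exp(2\pi\ii z/k)$ for some $k \in \Z_{>0}$. Let $\sigma \in \Gal(\alg/\Q)$ act on the coefficients. Since $j$ has integer Fourier coefficients, $\sigma$ fixes $j$ and sends $j(rz+s)$ to $j(rz+s')$, where $e^{2\pi\ii s'}=\sigma(e^{2\pi\ii s})$. So all our hypotheses are preserved when $\sigma$ is applied to $y$ and the $f_i$. By (S1), we may thus assume that $y=j(\omega)$ for a quadratic integer $\omega$.

Now $f_1-y$ vanishes at $\omega$. By Lemma~\ref{lem:ideal}(1), none of $f_2-y, \ldots, f_m-y$ does. The product \eqref{eq:const} therefore has a zero or a pole at $\omega$, which is absurd.
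\end{proof}

\subsection{The remaining coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
If $b$ is admissible, then \eqref{eq:FN} gives
\[ \prod_{N \geq 2}\prod_{u \in J(N)} (j-u)^{b_N}=\pm\prod_{\alpha \in \C}(j-\alpha)^{\ord_\alpha R_b}. \]
On squaring, we obtain an identity \eqref{eq:fun} with $f=j$ and $\{f_1, \ldots, f_n\}=S_b$.

Conversely, let $(f_1, \ldots, f_n, f)$ parametrise a multiplicative special curve. By Proposition~\ref{prop:nonconst}, we may reparametrise by an element of $\GL$ so that $f=j$. Put $e(f_i)=a_i$, and $e(u)=0$ for every other $j$-map $u$. Then \eqref{eq:fun} reads
\begin{equation}\label{eq:split}
\prod_{N \geq 2}\prod_{u \in J(N)}(j-u)^{e(u)}=R(j), \qquad R(X)=\pm\prod_{f_i \text{ constant}}(X-f_i)^{-a_i}.
\end{equation}

We claim that $e$ is constant on each $J(N)$ with $N \geq 2$. If not, let $M$ be the largest $N$ for which this fails, and let $G$ be the product of the factors with $N \leq M$ on the left of \eqref{eq:split}. By \eqref{eq:FN} and \eqref{eq:split}, $G$ is a rational function of $j$. Hence, for every $\gamma \in \SL$,
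\[ G=G \circ \gamma^{-1}=\prod_{N=2}^M\prod_{u \in J(N)}(j-u)^{e(u \circ \gamma)}. \]
Let $\omega=\sqrt{-M}$ and $u_0(z)=j(z/M)$. The factor $j-u_0$ vanishes at $\omega$, since $\omega/M=-1/\omega$. By Lemma~\ref{lem:ideal}(2), it is the only factor which does. So
\[ \ord_\omega G=e(u_0 \circ \gamma)\,\ord_\omega(j-u_0), \]
and $e(u_0 \circ \gamma)$ is independent of $\gamma$. As $\SL$ is transitive on $J(M)$, this contradicts the choice of $M$ and proves the claim.

Let $b_N$ be the value of $e$ on $J(N)$. Then \eqref{eq:split} says that $R_b=R$. Thus $b$ is admissible and $S_b=\{f_1, \ldots, f_n\}$.
\end{proof}

\begin{cor}\label{cor:galois}
Let $W$ be the union of the multiplicative special curves in $\C^{n+1}$. Then $W \cap \alg^{n+1}$ is stable under $\Gal(\alg/\Q)$.
\end{cor}

\begin{proof}
Let $P_b \in \Q[X]$ be the monic squarefree polynomial whose roots are the zeros and poles of $R_b$. By Theorem~\ref{thm:shape}, a point $(x_1, \ldots, x_n, y)$ lies in $W$ if and only if
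\begin{equation}\label{eq:W}
\prod_{i=1}^n (X-x_i)=P_b(X)\prod_{N \colon b_N \neq 0}\Phi_N(X,y)
\end{equation}
for some admissible $b$. Indeed, if $y=j(z)$, then the right hand side is $\prod_{u \in S_b}(X-u(z))$. The condition \eqref{eq:W} is invariant under conjugation.
\end{proof}

\subsection{Listing the curves}

\begin{proof}[Proof of Theorem~\ref{thm:MSC}]
Let $b$ be admissible with $\#S_b=n$. Since $\#J(N) \geq N+1$ for $N \geq 2$, we have $b_N=0$ for all $N \geq n$. So $S_b$ is contained in the finite set formed by the members of $J(N)$ and the roots of $F_N$ for $2 \leq N<n$. This proves finiteness.

The polynomials $F_N$ are computable \cite[\S13]{Cox}. For a given subset $S$ of the finite set just described, the condition $S_b=S$ prescribes which of the linear forms $b_N$ and $\ord_\alpha R_b$ vanish. Admissibility is the vanishing of further linear forms in $b$, namely the $p$-adic valuations of the leading coefficient of $R_b$. Linear algebra over $\Q$ decides whether these conditions have a common solution, so the list is computable.

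Finally, $\#J(2)=3$, $\#J(3)=4$, and $\#J(N) \geq 6$ for $N \geq 4$. If $n \leq 5$, then exactly one $b_N$ is non-zero, and $N \in \{2,3\}$. But then $\#S_b$ is $6$ or $8$ by \eqref{eq:F23}, a contradiction.
\end{proof}

\section{Relations with small exponents}\label{sec:small}

From now on, $n$ is fixed and we write $x_0$ for $y$. Implied constants depend only on $n$, and on $\epsilon$ where it appears. Let $x_0, \ldots, x_n$ be pairwise distinct singular moduli, of discriminants $\Delta_0, \ldots, \Delta_n$. Put
\[ D=\max_i |\Delta_i|, \qquad K=\Q(\sqrt{\Delta_0}, \ldots, \sqrt{\Delta_n}), \qquad L=K(x_0, \ldots, x_n). \]
By (S2), $L/\Q$ is Galois and unramified at the primes not dividing $\Delta_0 \cdots \Delta_n$. Moreover, $\Gal(L/K)$ is abelian and is inverted by complex conjugation.

\subsection{A lower bound for the height}

\begin{lem}\label{lem:height}
If $\beta \in L^\times$ and $\beta^{240} \neq 1$, then $h(\beta) \gg (\log D)^{-2}$.
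\end{lem}

\begin{proof}
For any $\sigma \in \Gal(L/\Q)$, the element $\sigma^2$ fixes $K$ and so is conjugate to its inverse. Hence $\sigma^4$ is trivial on every subfield of $L$ which is abelian over $\Q$. If $L$ contains a root of unity of order $w$, then $(\Z/w\Z)^\times$ thus has exponent dividing $4$, and so $w \mid 240$. Therefore $\beta$ is not a root of unity, and $h(\beta)>0$.

Let $k=[K:\Q] \leq 2^{n+1}$, and let $p$ be the least prime greater than $4^k$ which does not divide $\Delta_0 \cdots \Delta_n$. The product of the primes below $p$ is $\ll D^{n+1}$, so $p \ll \log D$ by Chebyshev's estimate. Choose a prime $\mathfrak{p}$ of $K$ above $p$. Its norm $m$ is $p$ or $p^2$. Since $L/K$ is abelian, all the places of $L$ above $\mathfrak{p}$ have the same Frobenius element $\phi \in \Gal(L/K)$. The number $\delta=\beta^m-\phi(\beta)$ is non-zero, because $h(\beta^m)>h(\beta)=h(\phi(\beta))$.

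Normalise the absolute values of $L$ to extend the usual ones on $\Q$. Then
\[ |\delta|_v \leq c_v \max\{1,|\beta|_v\}^m \max\{1,|\phi(\beta)|_v\}, \qquad
c_v=\begin{cases} 2 & \mbox{if } v \mid \infty,\\ 1/p & \mbox{if } v \mid \mathfrak{p},\\ 1 & \mbox{otherwise.} \end{cases} \]
Only the case $v \mid \mathfrak{p}$ needs comment. If $|\beta|_v \leq 1$, the bound is the Frobenius congruence, as $p$ is unramified. If $|\beta|_v>1$, apply that congruence to $1/\beta$ and multiply by $\beta^m\phi(\beta)$. Since $\sum_{v \mid \mathfrak{p}}[L_v:\Q_p] \geq [L:\Q]/k$, the product formula gives
\[ 0 \leq \log 2-\frac{\log p}{k}+(m+1)h(\beta). \]
As $p>4^k$, we conclude that $h(\beta) \geq (\log 2)/(p^2+1) \gg (\log D)^{-2}$.
\end{proof}

\subsection{The lattice of relations}

Put $\alpha_i=x_i-x_0$ for $1 \leq i \leq n$, and
\[ \Lambda=\Big\{b \in \Z^n : \prod_{i=1}^n \alpha_i^{b_i}=1\Big\}. \]
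Write $\Q\Lambda$ for the span of $\Lambda$ in $\Q^n$, and $\|\cdot\|$ for the maximum norm.

\begin{prop}\label{prop:small}
Let $\epsilon>0$. The space $\Q\Lambda$ is spanned by vectors $b \in \Lambda$ with $\|b\| \ll D^\epsilon$.
\end{prop}

\begin{proof}
By (S4), $H=\sum_i h(\alpha_i) \ll D^{\epsilon/2n}$. By Lemma~\ref{lem:height}, there is thus an integer $Q$ with $n<Q \ll D^{\epsilon/n}$ such that $\beta^{240}=1$ whenever $\beta \in L^\times$ and $h(\beta) \leq H/Q$. It suffices to show that no non-zero $v \in \Q\Lambda$ is orthogonal to all the $b \in \Lambda$ with $\|b\| \leq 240Q^n$.

Scale $v$ so that $\|v\|=1$. Dirichlet's approximation theorem provides $u \in \Z^n$ and an integer $t$ with $1 \leq t \leq Q^n$ such that $\|u-tv\| \leq 1/Q$. Then $\|u\| \leq Q^n$ and $u \cdot v \geq t-n/Q>0$. Let $\beta=\prod \alpha_i^{u_i}$, and choose $M \in \Z_{>0}$ with $Mv \in \Lambda$. Then
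\[ \beta^M=\prod_{i=1}^n \alpha_i^{M(u_i-tv_i)}, \]
so $h(\beta) \leq H/Q$. Hence $b=240u$ belongs to $\Lambda$, and it is not orthogonal to $v$.
\end{proof}

Let $\Log$ denote the logarithm on $\C^\times$ with imaginary part in $(-\pi,\pi]$. For $a \in \Lambda$ and $\sigma \in \Gal(L/\Q)$, we have $\prod \sigma(\alpha_i)^{a_i}=1$, and so
\[ s_a(\sigma)=\frac{1}{2\pi\ii}\sum_{i=1}^n a_i \Log \sigma(\alpha_i) \]
is an integer. Taking imaginary parts in the sum shows that $|s_a(\sigma)| \leq n\|a\|/2$.

\begin{cor}\label{cor:few}
Let $\epsilon>0$. For every $a \in \Lambda$, the function $s_a$ takes $\ll D^\epsilon$ values on $\Gal(L/\Q)$. The implied constant is independent of $a$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:small}, $a$ is a rational linear combination of at most $n$ vectors $b \in \Lambda$ with $\|b\| \ll D^{\epsilon/n}$. So $s_a$ is the same combination of at most $n$ functions $s_b$, each of which takes $\ll D^{\epsilon/n}$ values.
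\end{proof}

\section{Point counting and Ax--Lindemann}\label{sec:tools}

We identify $\C$ with $\R^2$, and definability refers to the o-minimal structure $\RAE$. The function $\Log$ is definable, and so is the restriction of $j$ to $\mathfrak{F}$, by its Fourier expansion; see \cite{Pila}. We need the Pila--Wilkie theorem only for integer points.

\begin{thm}[{\cite[Theorem~1.9]{PW}}]\label{thm:PW}
Let $Z \subset \R^l \times \R^m$ be definable and let $\epsilon>0$. There is a constant $c(Z,\epsilon)$ such that, for every $t \in \R^l$ and $T \geq 1$, all but at most $c(Z,\epsilon)T^\epsilon$ of the points of $Z_t \cap \Z^m \cap [-T,T]^m$ lie in a connected semialgebraic subset of the fibre $Z_t$ of positive dimension.
\end{thm}

A \emph{weakly special subvariety} of $\h^m$ is a subset defined by equations of the forms $z_i=gz_k$ with $g \in \GL$ and $z_i=c$ with $c \in \h$. We also write $j$ for the coordinatewise map $\h^m \to \C^m$. Pila's Ax--Lindemann theorem for $j$ is as follows.

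\begin{thm}[{\cite[Proposition~6.2 and Theorem~6.8]{Pila}}]\label{thm:AL}
Let $V \subset \C^m$ be Zariski closed, and let $\tau$ belong to a connected semialgebraic subset of $j^{-1}(V)$ of positive dimension. Then $\tau$ belongs to a weakly special subvariety of $\h^m$ of positive dimension which is contained in $j^{-1}(V)$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

Let $Z$ be the set of points
\[ (a,\delta,s;A,B) \in (\R^n \times \R^{n+1} \times \R) \times (\R_{>0}^{n+1} \times \R^{n+1}) \]
for which the numbers
\[ z_i=\frac{-B_i+\ii\delta_i}{2A_i} \qquad (0 \leq i \leq n) \]
lie in $\mathfrak{F}$, satisfy $j(z_i) \neq j(z_0)$ for $i \geq 1$, and satisfy
\begin{equation}\label{eq:Z}
\sum_{i=1}^n a_i \Log\big(j(z_i)-j(z_0)\big)=2\pi\ii s.
\end{equation}
This is a definable family with parameters $(a,\delta,s)$, and it depends only on $n$.

Let $x_0=y, x_1, \ldots, x_n$ be pairwise distinct singular moduli satisfying \eqref{eq:dep} with exponent vector $a$. Keep the notation of Section~\ref{sec:small}, and put $\delta_i=|\Delta_i|^{1/2}$. Only finitely many tuples have $D$ below a given bound. So it is enough to show that $(x_1, \ldots, x_n, y)$ lies on a multiplicative special curve once $D$ is large in terms of $n$.

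By (S3), the tuple has $\gg D^{1/4}$ distinct conjugates over $\Q$. By Corollary~\ref{cor:few} with $\epsilon=1/8$, there is an integer $s$ such that $\gg D^{1/8}$ of these conjugates have $s_a(\sigma)=s$. By (S1), they give $\gg D^{1/8}$ distinct integer points $(A,B)$ of the single fibre $Z_{(a,\delta,s)}$, with coordinates at most $D^{1/2}$ in absolute value. Theorem~\ref{thm:PW}, with $\epsilon=1/8$ and $T=D^{1/2}$, allows only $O(D^{1/16})$ exceptions. If $D$ is large, one of our points therefore lies in a connected semialgebraic set $Y \subset Z_{(a,\delta,s)}$ of positive dimension. Let $\tau \in \h^{n+1}$ be the corresponding value of $(z_0, \ldots, z_n)$, so that $j(\tau)$ is a conjugate of $(x_0, \ldots, x_n)$.

The map $(A,B) \mapsto (z_0, \ldots, z_n)$ is continuous, injective, and semialgebraic. The image of $Y$ is thus a connected semialgebraic set of positive dimension containing $\tau$. Since $s$ and the $a_i$ are integers, exponentiating \eqref{eq:Z} shows that this image is contained in $j^{-1}(V)$, where $V \subset \C^{n+1}$ is defined by
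\[ \prod_{a_i>0}(X_i-X_0)^{a_i}=\prod_{a_i<0}(X_i-X_0)^{-a_i}. \]
By Theorem~\ref{thm:AL}, $j^{-1}(V)$ contains a weakly special subvariety of positive dimension through $\tau$. Let one of its free coordinates vary, and fix the other free coordinates at their values at $\tau$. Applying $j$, we obtain $j$-maps $f_0, \ldots, f_n$, not all constant, such that the image of $(f_0, \ldots, f_n)$ lies in $V$ and contains $j(\tau)$.

The coordinates of $j(\tau)$ are pairwise distinct, and hence so are the $f_i$. The equation of $V$ therefore gives \eqref{eq:fun} with $f=f_0$. So some conjugate of $(x_1, \ldots, x_n, y)$ lies on a multiplicative special curve. By Corollary~\ref{cor:galois}, the same is true of $(x_1, \ldots, x_n, y)$. This proves Theorem~\ref{thm:main}. \qed

\medskip

Corollary~\ref{cor:fixed} follows from Theorems~\ref{thm:MSC} and~\ref{thm:main}, since by \eqref{eq:W} each multiplicative special curve has only finitely many points with a given last coordinate.

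\end{document}
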